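\documentclass[12pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vf}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\musrb}{\mu_{\mbox{\tiny SRB}}}

\begin{document}

\title{Nonadapted measures for dispersing billiards\\ by the contraction principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Climenhaga, Demers, Lima and Zhang proved that some finite horizon dispersing billiards have nonadapted measures of positive entropy, and periodic orbits with arbitrarily large Lyapunov exponents. We give a more elementary proof of both results. When an orbit is described by the directions of its flights, the equations of motion are smooth even at grazing collisions, and they can be solved by the contraction principle. A maximum principle then shows that the solutions near a grazing periodic orbit are true trajectories and approach it doubly exponentially fast. The proof uses no homogeneity strips, Cantor rectangles or mixing.
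\end{abstract}

\section{Introduction}

Dispersing billiards, whose ergodicity was established by Sinai \cite{Sinai}, are a basic example of hyperbolic dynamics with singularities. The singular set $\cS$ of the billiard map $T$ consists of the points whose present or next collision is grazing. Its effect on the smooth invariant measure $\musrb$ is well understood \cite{CM}. Less is known for other invariant measures, such as the equilibrium states studied in \cite{BD1,BD2,CD}. The Pesin theory of Katok and Strelcyn \cite{KS} and the coding of Lima and Matheus \cite{LM} require the measure $\mu$ to be \emph{adapted}:
\begin{equation}\label{eq:adapted}
\int |\log d(x,\cS)|\,d\mu<\infty .
\end{equation}

For infinite horizon, Chernov and Troubetzkoy \cite{CT} found measures with infinite Lyapunov exponent. For finite horizon, Climenhaga, Demers, Lima and Zhang \cite{CDLZ} showed that there are tables on which positive entropy does not imply \eqref{eq:adapted}. We give a simpler proof of their two theorems. The first takes the following form, in which types I and II are patterns of grazing collisions defined in Section~\ref{sec:strategy}.

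\begin{theorem}\label{thm:nonadapted}
Suppose that a finite horizon planar dispersing billiard has a periodic orbit with a single grazing collision, or more generally a periodic orbit of type I or II. Then it has an ergodic invariant probability measure of positive entropy which gives no mass to $\cS$ and is not adapted. Such billiards exist.
\end{theorem}

The second theorem concerns the pressure
\begin{equation}\label{eq:P}
P(t)=\sup_\mu\Big\{h_\mu(T)-t\int\log J^uT\,d\mu\Big\},
\end{equation}
where $J^uT$ is the unstable Jacobian and $\mu$ ranges over the invariant probability measures. It is finite at $t=0$ \cite{BD1}. A grazing periodic orbit makes it infinite for $t<0$, and this jump survives when the measure on that orbit is ruled out. Write $N_\ve(\cS)$ for the $\ve$--neighborhood of $\cS$.

\begin{theorem}\label{thm:pressure}
Suppose that a finite horizon planar dispersing billiard has a periodic orbit of type I, for instance one of even period with a single grazing collision. Such billiards exist. Then it has a sequence of periodic orbits whose Lyapunov exponents are positive and finite and tend to infinity. For every $t<0$, the supremum in \eqref{eq:P} remains infinite when it is restricted to either of the following classes:
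\begin{enumerate}[\rm (a)]
\item measures for which there are $C,\beta>0$ with $\mu(N_\ve(\cS))\le C\ve^\beta$ for all $\ve>0$;
\item ergodic measures of positive entropy.
\end{enumerate}
\end{theorem}

The proof in \cite{CDLZ} constructs $C^{1+{\rm Lip}}$ invariant manifolds at the grazing point with the help of homogeneity strips. It fits a Cantor rectangle of positive measure between them, and obtains a horseshoe from mixing and the magnet lemmas of \cite[Chapter 7]{CM}. The measure is then defined by inducing. Here the horseshoe comes from a contraction, whose estimates are read off from the single formula \eqref{eq:dE}. For the tables treated in \cite{CDLZ}, the measure is given by tossing a fair coin.

\begin{remark}
Theorems \ref{thm:nonadapted} and \ref{thm:pressure} contain Theorems 1.1 and 1.2 of \cite{CDLZ}, which assert that such tables exist. Type I suffices for this, and a reader who wants only those results may skip every mention of type II. The proof in \cite{CDLZ} is written for an orbit of period 4, while the abstract and Section 2.1 there describe classes of orbits with no condition on parity. That construction does require type I, see Remark~\ref{rem:parity}. We include type II so that Theorem~\ref{thm:nonadapted} covers every orbit with a single grazing collision. We make no claim about orbits of neither type, or about Theorem~\ref{thm:pressure} for type II.
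\end{remark}

\subsection{Acknowledgements}

The plan of attaching a horseshoe to the grazing orbit, the doubly exponential approach to that orbit, and the deduction of Theorem~\ref{thm:pressure} are due to \cite{CDLZ}. Flight directions are the variables of the generating function that Bialy and Mironov introduced for convex billiards \cite{BM}. Shadowing by a contraction in a space of sequences is classical. The splitting into bounded times and a tail in Lemma~\ref{lem:excursion} is borrowed from the proof of local ergodicity \cite{SC}. Both measures in Section~\ref{sec:proof1} have counterparts for interval maps in the work of Krzywo\'n, who found nonadapted measures of maximal entropy \cite{K1} and used return times with weights $n^{-3}$ \cite{K2}.

\section{Setting}

The table is the complement in $\mathbb{R}^2/\Z^2$ of finitely many disjoint closed convex sets with $C^3$ boundaries of positive curvature. A \emph{scatterer} is a lift of one of these sets to the plane. The collision space $M$ has the usual coordinates: clockwise arclength $r$, and the angle $\vf\in[-\pi/2,\pi/2]$ between the outgoing velocity and the normal. Grazing collisions count as collisions, so $T$ is a measurable bijection of $M$. Since the horizon is finite, the lengths of the flights lie in an interval $[\tau_{\min},\tau_{\max}]\subset(0,\infty)$.

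Let $\cS_0=\{|\vf|=\pi/2\}$, $\cS_{\pm n}=\bigcup_{i=0}^nT^{\mp i}\cS_0$ and $\cS=\cS_1$. Off the closed set $\cS_1$, the map $T$ is continuous and the next scatterer is locally constant. The same holds for $T^{-1}$ and the previous scatterer off $\cS_{-1}$. We use three standard facts.
\begin{enumerate}[(F1)]
\item The measure $d\musrb={\rm const}\cdot\cos\vf\,dr\,d\vf$ is invariant and ergodic \cite{Sinai}, \cite[Chapter 6]{CM}.
\item For $n\ge1$, the set $\cS_n$ is a finite union of compact nonincreasing curves, and $\cS_{-n}$ is a finite union of compact nondecreasing curves \cite[Chapter 4]{CM}. In particular, $\musrb(N_\ve(\cS_{\pm1}))=O(\ve)$.
\item There is $C_1\ge1$ such that $C_1^{-1}\le J^uT(x)\cos\vf(Tx)\le C_1$ on all orbits without grazing collisions \cite[(4.20)]{CM}.
\end{enumerate}

Write $e(\theta)=(\cos\theta,\sin\theta)$. On a scatterer $B$, let $q_B(\alpha)$ be the boundary point whose clockwise unit tangent is $e(\alpha)$. Then
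\[
q_B'(\alpha)=-\rho_B(\alpha)\,e(\alpha),
\]
where $0<\rho_B\le\rho_{\max}$ is the radius of curvature. Let $\psi=\pi/2-\vf\in[0,\pi]$ be the angle from this tangent to the outgoing velocity. The particle arrives in direction $\alpha-\psi$ and leaves in direction $\alpha+\psi$. It grazes a scatterer on its right when $\psi=0$, and on its left when $\psi=\pi$. Fact (F2) holds equally in the coordinates $(\alpha,\psi)$. We use the metric $d=|\Delta\alpha|+|\Delta\psi|$, which is equivalent to the usual one. It equals the larger of the changes in the incoming and outgoing directions.

\subsection{Strategy of proof}\label{sec:strategy}

A periodic orbit is of type I or II if the corresponding condition holds, either for the table or for its mirror image.
\begin{enumerate}[I.]
\item All its collisions can be numbered consecutively by $j\in\Z$ so that collision $0$ is grazing, and a scatterer grazed at collision $j$ is on the right for $j$ even and on the left for $j$ odd.
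\item Its non-grazing collisions can be numbered consecutively by $j\in\Z$ so that flight $0$ grazes a scatterer, and every scatterer grazed by flight $j$ is on the right for $j$ even and on the left for $j$ odd.
\end{enumerate}
Here flight $j$ is the segment from collision $j$ to collision $j+1$. The nearby orbits that we construct hit the grazed scatterers in type I and miss them in type II. In both cases collision $0$ is a point $x_*\in\cS$, and the number $p$ of numbered collisions in a period is even. In type II we enlarge $\tau_{\max}$ so that it bounds these flights too.

An orbit with a single grazing collision is of type I if its period is even and of type II if its period is odd. (Period $1$ is excluded by the finite horizon.) To get an example, take a small triangle inside any finite horizon table. Add three tiny discs outside it, tangent to the external bisectors at the vertices, and a fourth tangent to one side at its midpoint. The horizon is still finite, and the triangle is an orbit of period $4$ and type I, as in \cite[Figure 1(a)]{CDLZ}.

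The construction has four steps.
\begin{enumerate}[1.]
\item Write the equations of motion as a fixed point problem for a contraction.
\item Show that the solutions near the orbit of $x_*$ are true trajectories.
\item Use ergodicity to find one excursion that leaves this orbit and returns, keeping a safe distance from the singularities.
\item Concatenate laps of the periodic orbit and copies of the excursion in any order, and apply the contraction.
\end{enumerate}

\section{Construction of the horseshoe}

Let $\Sigma\subset\{0,1\}^\Z$ be the set of sequences with infinitely many $1$'s in both directions, and let $\sigma$ be the shift.

\begin{proposition}\label{prop:horseshoe}
There are $\ell\ge1$ and a continuous injection $\Pi:\Sigma\to M$ such that $T^\ell\circ\Pi=\Pi\circ\sigma$ and the orbits of points of $\Pi(\Sigma)$ have no grazing collisions. If $k\ge1$ and $\omega_i=0$ for $-k\le i<k$, then
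\begin{equation}\label{eq:approach}
d(\Pi\omega,x_*)\le 2^{-8^k}\ \text{ in type I},\qquad d(\Pi\omega,x_*)\le\lambda^k\ \text{ in type II},
\end{equation}
where $\lambda<1$ is a constant.
\end{proposition}

The proof occupies the rest of this section.

\subsection{Orbits as fixed points}

A \emph{chain} on a finite or infinite interval $[a,b]$ consists of scatterers $B_j$, $a\le j\le b$, and real numbers $\theta_j$, $a-1\le j\le b$. Think of $\theta_j$ as the direction of the flight from $B_j$ to $B_{j+1}$. Set
\begin{gather*}
\alpha_j=\frac{\theta_j+\theta_{j-1}}2,\qquad \psi_j=\frac{\theta_j-\theta_{j-1}}2,\qquad q_j=q_{B_j}(\alpha_j),\qquad w_j=\tfrac12\rho_{B_j}(\alpha_j)\sin\psi_j,\\
\tau_j=\langle q_{j+1}-q_j,\,e(\theta_j)\rangle,\qquad E_j=\langle q_j-q_{j+1},\,e(\theta_j+\tfrac\pi2)\rangle .
\end{gather*}
The $j$th \emph{collision} of the chain is $x_j=(B_j\bmod\Z^2,\ \alpha_j\bmod2\pi,\ \psi_j)$. It is a point of $M$ if $\psi_j\in[0,\pi]$, but we do not require this. Neither the collisions nor $w_j,\tau_j,E_j$ change if we translate the chain by a lattice vector or add a common multiple of $2\pi$ to its angles, and we do so freely.

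A chain is a \emph{solution} if $E_j=0$ for $a\le j<b$. Every orbit segment gives a solution. Conversely, suppose that $E_j=0$, $\tau_j>0$ and $\psi_j,\psi_{j+1}\in(0,\pi)$. Then the ray from $x_j$ enters $B_{j+1}$ at $q_{j+1}$ and is reflected in direction $\theta_{j+1}$. Hence $x_{j+1}=Tx_j$, unless a third scatterer is in the way.

Differentiating $E_j$ and using $q_B'=-\rho_Be$ gives
\begin{equation}\label{eq:dE}
dE_j=w_j\,d\theta_{j-1}+(\tau_j+w_j+w_{j+1})\,d\theta_j+w_{j+1}\,d\theta_{j+1}.
\end{equation}
At a grazing collision nothing blows up, and the coefficient $w_j$ simply vanishes.

Call $(B_j,B_{j+1};\theta_{j-1},\theta_j,\theta_{j+1})$ the $j$th \emph{link} of the chain. It is \emph{regular} if $E_j=0$, $\psi_j,\psi_{j+1}\in[0,\pi]$ and $\tau_j\in[\tau_{\min},\tau_{\max}]$. Two links are \emph{within $\delta$} if they have the same scatterers and corresponding angles differ by at most $\delta$. Two chains are \emph{neighbors} if, for each $j$, their $j$th links are within $\delta$ of a common regular link. Define
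\[
\Phi_j(\theta)=\theta_j-E_j/K,\qquad K=\tau_{\max}+\rho_{\max}.
\]

\begin{lemma}\label{lem:contraction}
There is $\lambda\in(0,1)$ such that the following holds for all small $\delta$. If $\theta$ and $\theta'$ are neighbors on $[a,b]$, then for $a\le j<b$ both have $\tau_j\ge\tau_{\min}/2$, and
\begin{equation}\label{eq:contract}
|\Phi_j(\theta)-\Phi_j(\theta')|\le\lambda\max_{|i-j|\le1}|\theta_i-\theta_i'| .
\end{equation}
If both are solutions, then
\begin{equation}\label{eq:decay}
|\theta_j-\theta'_j|\le\lambda^{\min\{j-a+1,\,b-j\}}\sup_i|\theta_i-\theta_i'| .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:dE}, at a regular link the absolute values of the three partial derivatives of $\Phi_j$ add up to $1-\tau_j/K\le1-\tau_{\min}/K$. Up to translations and multiples of $2\pi$, the regular links form a compact set. So within a small distance $\delta$ of this set we have $\tau_j\ge\tau_{\min}/2$, and the sum is at most $\lambda=1-\tau_{\min}/(2K)$. The mean value theorem gives \eqref{eq:contract}. Solutions satisfy $\Phi_j(\theta)=\theta_j$, so \eqref{eq:decay} follows by iteration.
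\end{proof}

\subsection{Solutions near the periodic orbit}

Let $\theta^*$ be the solution on $\Z$ formed by the numbered collisions of the periodic orbit. Its links are regular. For a chain $\theta$ with the same scatterers, write
\[
v_j=(-1)^j(\theta_j-\theta_j^*).
\]
Then
\begin{equation}\label{eq:v}
(-1)^j(\psi_j-\psi_j^*)=\frac{v_j+v_{j-1}}2,\qquad (-1)^j(\alpha_j-\alpha_j^*)=\frac{v_j-v_{j-1}}2 .
\end{equation}
Put $C=1+4\rho_{\max}/\tau_{\min}$, and fix $\delta\le1/(2C)$ for which Lemma~\ref{lem:contraction} holds. We take $\delta$ so small that every chain with all $|v_j|\le\delta$ has two further properties. First, $\psi_j\in(0,\pi)$ whenever $\psi_j^*\in(0,\pi)$. Second, the segment $q_jq_{j+1}$ avoids every scatterer that $q_j^*q_{j+1}^*$ does not touch.

\begin{lemma}\label{lem:local}
Let $a<b$ be multiples of $p$, and let $\theta$ be a solution on $[a,b]$ with the scatterers of $\theta^*$ and with all $|v_j|\le\delta$.
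\begin{enumerate}[\rm (a)]
\item Suppose that $v_b>0$, and that $v_{a-1}>0$ in type I or $v_{a-1}<0$ in type II. Then $x_a,\dots,x_b$ is an orbit segment of $T$ without grazing collisions.
\item In type I, $|v_j|\le C\max\{v_{a-1}^2,v_b^2\}$ for $a\le j<b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:dE} along $\theta^*+t(\theta-\theta^*)$, $0\le t\le1$, and denote averages over $t$ by bars. Since $E_j$ vanishes at both ends,
\begin{equation}\label{eq:laplace}
\bar\tau_jv_j=\bar w_j(v_{j-1}-v_j)+\bar w_{j+1}(v_{j+1}-v_j),\qquad a\le j<b.
\end{equation}
Here $\bar\tau_j\ge\tau_{\min}/2$, and $\bar w_j>0$ if collision $j$ of $\theta^*$ is not grazing.

\smallskip
\emph{Type I.} If collision $j$ of $\theta^*$ is grazing, then $\psi_j^*=0$ for $j$ even and $\psi_j^*=\pi$ for $j$ odd. In both cases \eqref{eq:v} gives $\sin\psi_j=\sin\big(t(v_{j-1}+v_j)/2\big)$ along the path. Thus $\bar w_j=c_j(v_{j-1}+v_j)$ with $0<c_j\le\rho_{\max}$. Each of the two terms on the right of \eqref{eq:laplace} therefore has one of the forms
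\[
c\,(v_i-v_j)\ \text{ with }c>0,\qquad\quad c\,(v_i^2-v_j^2)\ \text{ with }0<c\le\rho_{\max},
\]
where $i=j\pm1$. The terms with $i=a-1$ or $i=b$ have the second form, because collisions $a$ and $b$ of $\theta^*$ are grazing.

Let $j$ minimize $v_j$ over $a\le j<b$. Both terms are at least $-\rho_{\max}v_j^2$, so $v_j\ge-Cv_j^2\ge-|v_j|/2$. Hence the minimum is nonnegative. Now let $j$ maximize $v_j$ over the same range. A term with $a\le i<b$ is nonpositive, and any other term is at most $\rho_{\max}v_i^2$. This proves (b).

If $v_j=0$ for some $a\le j<b$, then the two terms are nonnegative with sum zero, so $v_{j-1}=0$. Repeating this gives $v_{a-1}=0$. Under the hypothesis of (a), all the $v_j$ are therefore positive. By \eqref{eq:v}, all the $\psi_j$ lie in $(0,\pi)$. By the choice of $\delta$ no third scatterer is in the way, and (a) follows.

\smallskip
\emph{Type II.} Now all $\psi_j\in(0,\pi)$ and all $\bar w_j>0$. Put $f_j=\bar w_j(v_j-v_{j-1})$ for $a\le j\le b$, so that \eqref{eq:laplace} reads $f_{j+1}-f_j=\bar\tau_jv_j$. At the first index $j$ where $f$ is minimal we have $v_{j-1}<0\le v_j$, using the hypothesis if $j=a$ or $j=b$. So the minimum is positive, and \eqref{eq:v} gives $(-1)^j(\alpha_j-\alpha_j^*)>0$ for all $j$.

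Increasing $\alpha_j$ moves $q_j$ to the left of flight $j$ of $\theta^*$, and increasing $\alpha_{j+1}$ moves $q_{j+1}$ to its right. Both $q_j$ and $q_{j+1}$ thus lie strictly to the left of the line of that flight for $j$ even, and strictly to its right for $j$ odd. The grazed scatterers lie on the other side of the line, so $q_jq_{j+1}$ misses them.
\end{proof}

\begin{remark}\label{rem:parity}
Consider a grazing orbit of period $s$ that is not of type I. Number all its collisions, with $\psi_0^*=0$. If a nearby orbit without grazing collisions hit the same scatterers at times $0,\dots,2s$, then by \eqref{eq:v} the sum $v_{j-1}+v_j$ would be positive at $j=0$ and $j=2s$, and negative somewhere in between. So $v$ would have a negative local minimum. This contradicts \eqref{eq:laplace}, in which now all $\bar w_j\ge0$. The invariant manifolds of \cite[Section 3.1]{CDLZ} are made of such nearby orbits, so that construction requires type I.
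\end{remark}

\subsection{An excursion}

For $0\le u\le\delta/2$, consider the chains on $(-\infty,0]$ with the scatterers of $\theta^*$, with $v_0=u$ and with all $|v_j|\le\delta/2$. By \eqref{eq:contract}, the map $(\Phi_j)_{j<0}$ sends this set into itself and is a contraction in the supremum norm. Its fixed point is a solution $U_u$, and $U_0=\theta^*$. Let $z^+(u)$ be the last collision of $U_u$.

By \eqref{eq:decay}, the largest difference between the angles of $U_u$ and $U_{u'}$ occurs at $j=0$. So the outgoing directions of $z^+(u)$ and $z^+(u')$ differ by $|u-u'|$, and the incoming ones by at most $\lambda|u-u'|$. It follows that $z^+$ is a continuous, strictly increasing curve in the $(\alpha,\psi)$--plane.

In the same way we get solutions $V_u$ on $[0,\infty)$, prescribing $v_{-1}=u$ in type I and $v_{-1}=-u$ in type II. Their first collisions $z^-(u)$ form a continuous, strictly decreasing curve. For $u>0$ both curves lie in $M\setminus\cS_0$. In type II this holds by the choice of $\delta$, and in type I because $\psi_0\ge(1-\lambda)u/2$ by \eqref{eq:v}.

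Set $L=1/(1-\lambda)$ and $J=[\delta/4,\delta/2]$.

\begin{lemma}\label{lem:excursion}
For all small $\ve>0$ there are $y\in M$, $n\ge1$ and $u,u'\in J$ such that $d(y,z^+(u))\le\ve$, $d(T^ny,z^-(u'))\le\ve$, and
\begin{equation}\label{eq:safe}
d(T^ky,\cS_1)>L\ve\lambda^k,\qquad d(T^{n-k}y,\cS_{-1})>L\ve\lambda^k\qquad\text{for all }k\ge0.
\end{equation}
\end{lemma}

\begin{proof}
For $u\in J$, take the segment of points that have the same outgoing direction as $z^+(u)$ and lie within $\ve$ of it. Let $A$ be the union of these segments. Since $z^+(J)$ is compact and misses $\cS_0$, we have $\musrb(A)\ge c\ve$ for small $\ve$, with $c>0$ independent of $\ve$.

Call $x$ \emph{$k$--bad} if $d(T^kx,\cS_1)\le L\ve\lambda^k$. By invariance and (F2), the $k$--bad points have measure $O(\ve\lambda^k)$. So there is $k_0$, independent of $\ve$, such that the points that are $k$--bad for some $k\ge k_0$ have measure at most $c\ve/2$.

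By (F2), the strictly increasing curve $z^+$ meets $\cS_{k_0}$ for only finitely many $u$. For every other $u\in J$, continuity shows that once $\ve$ is small, the segment through $z^+(u)$ has no $k$--bad point with $k<k_0$. By bounded convergence in $u$, the points of $A$ that are $k$--bad for some $k<k_0$ have measure $o(\ve)$.

Hence, for small $\ve$, the set $G^+$ of points of $A$ that are never bad has positive measure. The same argument with $z^-$, $T^{-1}$ and $\cS_{-1}$ gives a set $G^-$ of positive measure. By ergodicity, there are $y\in G^+$ and $n\ge1$ with $T^ny\in G^-$.
\end{proof}

\subsection{Definition of the horseshoe}

\begin{proof}[Proof of Proposition~\ref{prop:horseshoe}]
Apply Lemma~\ref{lem:excursion} with $L\ve<\delta/8$, and choose a positive multiple $m$ of $p$ with $\lambda^m\delta\le\ve$. We use four finite solutions, called \emph{pieces}:
\[
P=\theta^*|_{[0,p]},\qquad U=U_u|_{[-m,0]},\qquad Y=(y,Ty,\dots,T^ny),\qquad V=V_{u'}|_{[0,m]}.
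\]
Each of their links is within $\delta/2$ of a regular link. The word $UYV$ has $N=2m+n\ge3$ flights, so the words
\[
W_0=P^N\qquad\text{and}\qquad W_1=(UYV)^p
\]
both have $\ell=Np$ flights. Given $\omega\in\{0,1\}^\Z$, write the words $W_{\omega_i}$ in a row, the $i$th starting at time $i\ell$. By \eqref{eq:decay}, the first collision of $U$ and the last collision of $V$ are within $\ve/2$ of $x_*$. Each piece thus ends within $\ve$ of where the next one begins. Translate the pieces and shift their angles by multiples of $2\pi$ so that, at each junction, the scatterers agree and the incoming and outgoing angles agree up to $\ve$. The flight directions of the pieces then form a chain $\hat\theta$ on $\Z$.

\smallskip
\emph{The fixed point.} Consider the chains $\theta$ with the scatterers of $\hat\theta$ and $\sup_j|\theta_j-\hat\theta_j|\le(L-1)\ve$. Each link of such a chain is within $L\ve$ of the corresponding link of a piece, at which $\Phi_j$ takes the value $\hat\theta_j$. So \eqref{eq:contract} applies, and
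\[
|\Phi_j(\theta)-\hat\theta_j|\le\lambda L\ve=(L-1)\ve .
\]
Therefore $(\Phi_j)_{j\in\Z}$ is a contraction of this set into itself. Let $\theta$ be its unique fixed point, with collisions $x_j$, and define $\Pi\omega=x_0$. Uniqueness gives $\Pi(\sigma\omega)=x_\ell$, and it shows that $\theta=\theta^*$ when $\omega$ is identically $0$.

\smallskip
\emph{For $\omega\in\Sigma$, the fixed point is an orbit without grazing collisions.} First take a stretch from the end of one copy of $Y$ to the start of the next, and renumber it as $[0,b]$. Then $p$ divides $b$ and all $|v_j|\le\delta/2+L\ve\le\delta$. The values $v_{-1}$ and $v_b$ have the same signs as in $V$ and $U$, because $u,u'>L\ve$. So Lemma~\ref{lem:local}(a) applies.

Next take a copy of $Y$, renumbered as $[0,n]$. By \eqref{eq:decay},
\[
d(x_k,T^ky)\le L\ve\lambda^{\min\{k,\,n-k\}},\qquad 0\le k\le n.
\]
By \eqref{eq:safe}, the segment from $T^ky$ to $x_k$ avoids $\cS_1$ if $k\le n/2$, and it avoids $\cS_{-1}$ if $k\ge n/2$. In particular, all $\psi_k\in(0,\pi)$. For $k\le n/2$, the first scatterer met by the ray from $x_k$ is the same as for $T^ky$, namely $B_{k+1}$. For $n/2<k<n$, the first scatterer met by the backward ray from $x_{k+1}$ is likewise $B_k$. So no third scatterer is in the way, and $x_{k+1}=Tx_k$.

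It follows that $T^\ell\circ\Pi=\Pi\circ\sigma$ on $\Sigma$.

\smallskip
\emph{Injectivity.} The point $T^{i\ell+m}\Pi\omega$ is within $L\ve$ of $x_*$ if $\omega_i=0$, and within $L\ve$ of $z^+(u)$ if $\omega_i=1$. Since $d(x_*,z^+(u))=u>2L\ve$, the point $\Pi\omega$ determines $\omega$.

\smallskip
\emph{Estimates.} If $\omega_i=\omega_i'$ for $-k\le i<k$, then \eqref{eq:decay} on $[-k\ell,k\ell]$ gives $d(\Pi\omega,\Pi\omega')\le2L\ve\lambda^{k\ell}\le\lambda^k$. This proves continuity. Taking $\omega'$ identically $0$ gives the second bound in \eqref{eq:approach}.

For the first bound, put $D_i=\max\{|v_{-ip-1}|,|v_{ip}|\}$ for $0\le i\le kN$. Lemma~\ref{lem:local}(b) on $[-ip,ip]$ gives $CD_{i-1}\le(CD_i)^2$ for $i\ge1$, and $CD_{kN}\le C\delta\le1/2$. Hence
\[
d(\Pi\omega,x_*)=D_0\le2^{-2^{kN}}\le2^{-8^k}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:nonadapted}}\label{sec:proof1}

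Let $\nu$ be an ergodic $\sigma$--invariant probability measure on $\Sigma$ with positive entropy, and set
\[
\mu=\frac1\ell\sum_{i=0}^{\ell-1}(T^i\circ\Pi)_*\nu .
\]
By Proposition~\ref{prop:horseshoe}, each summand is $T^\ell$--invariant and isomorphic to $(\sigma,\nu)$. So $\mu$ is $T$--invariant, and $h_\mu(T)=h_\nu(\sigma)/\ell>0$. A $T$--invariant set has the same measure, $0$ or $1$, for every summand, so $\mu$ is ergodic. Also $\mu(\cS)=0$. It remains to choose $\nu$ so that \eqref{eq:adapted} fails. Let $\kappa(\omega)$ be the largest $k\ge0$ such that $\omega_i=0$ for $-k\le i<k$.

In type I, let $\nu$ be the Bernoulli measure with weights $(\frac12,\frac12)$. Then $\nu(\kappa\ge k)=4^{-k}$. Since $x_*\in\cS$, estimate \eqref{eq:approach} gives
\begin{equation}\label{eq:infinite}
\ell\int|\log d(x,\cS)|\,d\mu\ge4^{-k}\,8^k\log2\qquad\text{for every }k\ge1,
\end{equation}
so the integral is infinite.

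In type II, let $\nu$ be the stationary process in which the distances between consecutive $1$'s are independent and equal to $s\ge1$ with probability $g_s$ proportional to $s^{-3}$. The mean $\bar g=\sum sg_s$ is finite, so $\nu$ exists and is ergodic. By Abramov's formula, its entropy is $-\bar g^{-1}\sum g_s\log g_s>0$. By \eqref{eq:approach},
\[
\ell\int|\log d(x,\cS)|\,d\mu\ge|\log\lambda|\int\kappa\,d\nu
=\frac{|\log\lambda|}{\bar g}\sum_{s\ge1}g_s\sum_{0<i<s}\min\{i-1,s-i\}=\infty,
\]
because the inner sum grows like $s^2/4$.

A table satisfying the hypothesis was given in Section~\ref{sec:strategy}. \qed

\section{Proof of Theorem \ref{thm:pressure}}

By (F3), every invariant probability measure $\mu'$ with $\mu'(\cS)=0$ satisfies
\begin{equation}\label{eq:exponent}
\int\log J^uT\,d\mu'\ge\int|\log\cos\vf|\,d\mu'-\log C_1 .
\end{equation}
In type I we have $\psi(x_*)=0$, so $\cos\vf(x)=\sin\psi(x)\le d(x,x_*)$.

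Let $\omega^{(k)}$ be the sequence of period $2k+1$ that equals $0$ for $-k\le i<k$ and $1$ for $i=k$. Then $\Pi\omega^{(k)}$ is fixed by $T^{(2k+1)\ell}$, and its orbit has no grazing collisions. Its Lyapunov exponent is therefore finite, and by \eqref{eq:approach} and \eqref{eq:exponent} it is at least
\[
\frac{8^k\log2}{(2k+1)\ell}-\log C_1 .
\]
This is positive for large $k$ and tends to infinity. Each of these orbits lies at a positive distance from $\cS$, so its invariant measure belongs to class (a) with $\beta=1$. The supremum over class (a) is thus infinite for $t<0$.

Finally, let $\mu$ be the measure of Section~\ref{sec:proof1}, which belongs to class (b). Estimate \eqref{eq:infinite} holds with $\cos\vf$ in place of $d(x,\cS)$, since both are at most $d(x,x_*)$. By \eqref{eq:exponent}, $\int\log J^uT\,d\mu=\infty$, so the supremum over class (b) is infinite as well. \qed

\end{document}
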